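\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Op}{\mathfrak{Op}^A}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\HA}[1]{\mathcal{H}^{#1}_A}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\Dom}{\mathcal{D}}

\begin{document}

\title{A short proof of eigenfunction decay for magnetic pseudodifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iftimie and Purice showed that the eigenfunctions belonging to the discrete spectrum of a magnetic pseudodifferential operator decay rapidly, and that they decay exponentially if the symbol is analytic in a strip. We deduce both theorems, in full, from a single identity for $e^{itx_j}u$. The same identity applies to the relativistic Schr\"odinger operator with a singular potential, for which we also correct a statement about domains.
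\end{abstract}

\section{Introduction}

Two classical approaches to the decay of bound states are the weighted estimates of Agmon \cite{Ag} and the analytic continuation method of O'Connor \cite{OC} and Combes and Thomas \cite{CT}. The relativistic Schr\"odinger operator was studied by probabilistic means in \cite{CMS}. For the gauge covariant magnetic pseudodifferential operators of \cite{MP,IMP1}, rapid and exponential decay are due to Iftimie and Purice \cite{IP}.

The purpose of this note is to give a simpler proof of their theorems, using none of the intermediate results of \cite{IP}. We first describe the setting.

Write $\jb{x}=(1+|x|^2)^{1/2}$. Let $BC^\infty$, respectively $C^\infty_{\rm pol}$, consist of the smooth functions on $\R^d$ whose derivatives of every order $\geq0$ are bounded, respectively polynomially bounded. Throughout, the magnetic field $B$ and its vector potential $A$ are real and satisfy
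\begin{equation}\label{B}
B=dA,\qquad B_{jk}\in BC^\infty,\qquad A_j\in C^\infty_{\rm pol}.
\end{equation}
For $m\in\R$, let $S^m$ be the Fr\'echet space of the functions $a\in C^\infty(\R^{2d})$ for which all the seminorms $\sup\jb{\xi}^{|\beta|-m}|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|$ are finite. A symbol $a\in S^m$ is \emph{elliptic} if $|a(x,\xi)|\geq c\jb{\xi}^m$ for some $c>0$, all $x$ and all large $|\xi|$. The magnetic quantization of $a$ is the oscillatory integral
\begin{equation}\label{Op}
[\Op(a)v](x)=(2\pi)^{-d}\iint e^{i(x-y)\cdot\xi}\,e^{-i\int_{[x,y]}A}\,a\Big(\frac{x+y}{2},\xi\Big)v(y)\,dy\,d\xi ,
\end{equation}
which acts continuously on $\Sw=\Sw(\R^d)$ and on $\Sw'$. Put $P_s=\Op(\jb{\xi}^s)$. For $s\geq0$ the magnetic Sobolev space is $\HA{s}=\{v\in L^2: P_sv\in L^2\}$, and $\HA{-s}$ is its dual. These spaces decrease with $s$ and contain $\Sw$ densely. Their intersection $\HA{\infty}$ consists of the $v$ such that $(D-A)^\alpha v\in L^2$ for all $\alpha\in\N^d$, where $D=-i\nabla$.

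We shall use the following basic properties of the calculus, all from \cite{IMP1}.
\begin{itemize}
\item[(a)] \emph{Boundedness.} For all real $m,s$, the linear map $\Op:S^m\to\mathbb{B}(\HA{s};\HA{s-m})$ is continuous. In particular multiplication by $g\in BC^\infty$, which is $\Op(g)$, is bounded on every $\HA{s}$.
\item[(b)] \emph{Parametrix.} If $b\in S^m$ is elliptic, then $\Op(c)\Op(b)=1+\Op(\varrho)$ for some $c\in S^{-m}$ and $\varrho\in\bigcap_kS^k$. So if $v\in L^2$ and $\Op(b)v=0$, then $v=-\Op(\varrho)v\in\HA{\infty}$.
\item[(c)] \emph{Commutators} (needed only in Section 5). If $a\in S^m$ and $g\in BC^\infty$, then $[\Op(a),g]\in\Op(S^{m-1})$.
\end{itemize}

\begin{hypothesis}\label{Hsymb}
The symbol $a\in S^m$ is real, and it is elliptic if $m>0$.
\end{hypothesis}

\begin{remark}\label{Rsa}
Put $\mu=\max(m,0)$. By \cite{IMP1}, the restriction $H$ of $\Op(a)$ to $\HA{\mu}$ is then self-adjoint in $L^2$, and its graph norm is equivalent to the norm of $\HA{\mu}$.
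\end{remark}

As usual, $\sigma_{\rm disc}(H)$ is the set of isolated eigenvalues of finite multiplicity. The first result is Theorem 1.4 of \cite{IP}.

\begin{theorem}\label{T1}
Assume \eqref{B} and Hypothesis \ref{Hsymb}. If $\lambda\in\sigma_{\rm disc}(H)$ and $u\in\Ker(H-\lambda)$, then:
\begin{enumerate}
\item $\jb{x}^pu\in\bigcap_nD(H^n)$ for every $p\in\N$;
\item $u\in\Sw$, provided that either $m>0$, or $m<0$ and $\lambda\neq0$.
\end{enumerate}
\end{theorem}

The second one, Theorem 1.8 of \cite{IP}, concerns symbols that are analytic in the momentum.

\begin{hypothesis}\label{Holo}
For some $\delta>0$, every $a(x,\cdot)$ has a holomorphic extension $\widetilde a(x,\cdot)$ to $\{\zeta\in\mathbb{C}^d:\max_j|\Im\zeta_j|<\delta\}$, and the symbols $(x,\xi)\mapsto\widetilde a(x,\xi+i\tau)$, with $\tau\in(-\delta,\delta)^d$, form a bounded subset of $S^m$.
\end{hypothesis}

\begin{theorem}\label{T2}
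In the situation of Theorem \ref{T1}, assume also Hypothesis \ref{Holo}. There is $\epsilon_0>0$ such that, for $0<\epsilon\leq\epsilon_0$:
\begin{enumerate}
\item $e^{\epsilon\jb{x}}u\in\bigcap_nD(H^n)$;
\item $e^{\epsilon\jb{x}}u\in\Sw$, provided that either $m>0$, or $m<0$ and $\lambda\neq0$.
\end{enumerate}
\end{theorem}

These are the main theorems. As in \cite{IP}, the method also applies to singular perturbations of $P_1$. Let $H_0=\sqrt{1-\Delta}$.

\begin{hypothesis}\label{HV}
$V=V_+-V_-$, where $0\leq V_\pm\in L^1_{\rm loc}$ and $V_-$ is $H_0$-form bounded with relative bound less than $1$.
\end{hypothesis}

By \cite{IMP2}, the form
$$
h(v,w)=(P_1v,w)+\int Vv\overline w\,dx,\qquad D(h)=\{v\in\HA{1/2}:V_+^{1/2}v\in L^2\},
$$
is then closed and bounded below. We write $P_1\dotplus V$ for its self-adjoint operator. Let $\mathfrak p_t$ be the convolution kernel of $e^{-t(H_0-1)}$. The Kato class $\mathcal K_d$ consists of the $W\geq0$ for which $\sup_x\int_0^t(\mathfrak p_s*W)(x)\,ds\to0$ as $t\searrow0$.

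\begin{theorem}\label{T3}
Assume \eqref{B} and Hypothesis \ref{HV}. Let $H=P_1\dotplus V$, $\lambda\in\sigma_{\rm disc}(H)$ and $u\in\Ker(H-\lambda)$. There is $\epsilon_0\in(0,1)$ such that, for $0<\epsilon\leq\epsilon_0$:
\begin{enumerate}
\item $e^{\jb{\epsilon x}}u\in D(H)$;
\item $e^{\jb{\epsilon x}}u\in L^\infty$, provided that $V_-\in\mathcal K_d$.
\end{enumerate}
\end{theorem}

This is Theorem 1.10 of \cite{IP}, except that point 1 is stated there with $\bigcap_nD(H^n)$ in place of $D(H)$. That stronger statement is false: Remark \ref{Rcounter} shows that it can fail already for $n=2$.

All three theorems come from one observation.

\medskip
\noindent\emph{Let $\Pi$ be the eigenprojection of $\lambda$, let $\chi$ be the indicator function of a large ball, and put $H(t)=e^{itx_j}He^{-itx_j}$. For small real $t$,}
\begin{equation}\label{key}
e^{itx_j}u=\big(H(t)-\lambda+\Pi\chi\big)^{-1}\,\Pi\big(e^{itx_j}\chi u\big).
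\end{equation}
\emph{As $\chi u$ has compact support, the right side is as regular in $t$ as $H(t)$ is. Smoothness of the left side means rapid decay, and analyticity means exponential decay.}

\medskip
The proof in \cite{IP} conjugates $H$ by $\jb{\epsilon x}^p$ and by $e^{\jb{\epsilon x}}$. It needs a calculus of amplitudes in three variables, a separate expansion for each weight, and the perturbation theory of the eigenvalues of the non-self-adjoint conjugated operators. None of these occurs below, because conjugation by a plane wave only translates the symbol.

The use of plane waves is taken from \cite{CT,OC}; see also \cite[XIII.11]{RS}. In that method one continues a Riesz projection analytically and then applies O'Connor's lemma to reach the eigenfunctions. Formula \eqref{key} replaces both steps by the inversion of one operator, and it serves the smooth case equally well. Removing a kernel by a finite rank perturbation is a standard device of Fredholm theory, and the approximate localization of a finite rank spectral projection in a ball is also used by Yafaev \cite{Y}. We do not need the deeper fact that the resolvent of $H$ is pseudodifferential \cite{IMP3,CHP}.

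Section 2 proves \eqref{key} and its consequences for a general self-adjoint operator. Sections 3, 4 and 5 derive the three theorems in turn.

\section{An abstract decay result}

\begin{hypothesis}\label{Habs}
$H$ is self-adjoint in $L^2(\R^d)$, and $\Dom$ is its domain with the graph norm. For each $j\in\{1,\dots,d\}$, the operators $e^{itx_j}$, $t\in\R$, preserve $\Dom$, and $t\mapsto H(t)=e^{itx_j}He^{-itx_j}$ is a $C^\infty$ map from $\R$ to the Banach space $\mathbb{B}(\Dom;L^2)$.
\end{hypothesis}

We measure exponential decay with the weight
\begin{equation}\label{G}
G_r(x):=\sum_{j=1}^d\cosh(rx_j)\ \geq\ \tfrac12\,e^{r|x|/\sqrt d},\qquad r>0.
\end{equation}

\begin{proposition}\label{Pabs}
Assume Hypothesis \ref{Habs}, and let $\lambda\in\sigma_{\rm disc}(H)$ and $u\in\Ker(H-\lambda)$.
\begin{enumerate}
\item For every $p\in\N$, $\jb{x}^pu\in L^2$.
\item If, for each $j$, the map $t\mapsto H(t)$ extends holomorphically to a complex neighbourhood of $0$, then $G_ru\in\Dom$ for some $r>0$.
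\end{enumerate}
\end{proposition}

Let $\Pi$ be the orthogonal projection onto $\Ker(H-\lambda)$.

\begin{lemma}\label{Linv}
If $\chi$ is the indicator function of $\{|x|\leq R\}$ and $R$ is large, then $H-\lambda+\Pi\chi:\Dom\to L^2$ is an isomorphism.
\end{lemma}

\begin{proof}
Since $\lambda$ is isolated, the spectral theorem shows that $H-\lambda+\Pi:\Dom\to L^2$ is an isomorphism. Since $\Pi$ has finite rank, $\|\Pi-\Pi\chi\|=\|(1-\chi)\Pi\|\to0$ as $R\to\infty$. Isomorphisms form an open set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pabs}]
Fix $j$, take $\chi$ from the lemma, and put $F(t)=e^{itx_j}u\in\Dom$. We have $(H(t)-\lambda)F(t)=0$, and therefore
$$
\big(H(t)-\lambda+\Pi\chi\big)F(t)=\Pi\big(e^{itx_j}\chi u\big).
$$
The operator on the left is invertible at $t=0$, hence for small $t$. This proves \eqref{key}. Inversion of operators is an analytic map, and $t\mapsto e^{itx_j}\chi u$ is an entire $L^2$-valued function. So near $t=0$ the function $F$ is $C^\infty$ with values in $\Dom$, and in case 2 it is analytic.

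Convergence in $\Dom$ implies convergence almost everywhere along a subsequence. The derivatives of $F$ can therefore be computed pointwise, which gives $(ix_j)^nu=F^{(n)}(0)\in\Dom$ for all $n$. As $j$ is arbitrary, point 1 follows.

In case 2, the Taylor series $\sum_nz^n(ix_j)^nu/n!$ of $F$ converges in $\Dom$ for small complex $z$. Its pointwise sum is $e^{izx_j}u$. Taking $z=\pm ir$ with $r>0$ small, we obtain $e^{\mp rx_j}u\in\Dom$ for all $j$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $e_j$ be the $j$-th basis vector and put $a_t(x,\xi)=a(x,\xi-te_j)$. The substitution $\xi\mapsto\xi-te_j$ in \eqref{Op} gives
\begin{equation}\label{shift}
e^{itx_j}\,\Op(a)\,e^{-itx_j}=\Op(a_t),\qquad t\in\R,
\end{equation}
on $\Sw$, and by (a) on every $\HA{s}$. The two lemmas below will be used in the analytic case as well.

\begin{lemma}\label{Lshift}
For $a\in S^m$, the map $t\mapsto a_t-a$ is $C^\infty$ from $\R$ to $S^{m-1}$. Under Hypothesis \ref{Holo} it extends holomorphically to the disc $|t|<\delta$.
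\end{lemma}

\begin{proof}
Let $t$ range over an open bounded interval containing $0$. In the analytic case let it range over the disc instead, with $a_t(x,\xi)=\widetilde a(x,\xi-te_j)$. Since $\jb{\xi-\Re t\,e_j}$ is comparable to $\jb{\xi}$, the $a_t$ form a bounded set in $S^m$. At each point $(x,\xi)$ we have $\partial_ta_t=-\partial_{\xi_j}a_t$, so Taylor's formula reads
\begin{align*}
a_t-a&=-t\int_0^1\partial_{\xi_j}a_{st}\,ds,\\
a_{t+\theta}-a_t+\theta\,\partial_{\xi_j}a_t&=\theta^2\int_0^1(1-s)\,\partial^2_{\xi_j}a_{t+s\theta}\,ds .
\end{align*}
Both integrands stay bounded in $S^{m-1}$. Differentiating in $(x,\xi)$ under the integral sign, we see that $a_t-a\in S^{m-1}$ and that every $S^{m-1}$ seminorm of the second line is $O(|\theta|^2)$. Thus $a_t-a$ is differentiable, in the real or in the complex sense, with derivative $-(\partial_{\xi_j}a)_t$. Repeating the argument with $\partial_{\xi_j}a$ in place of $a$ gives the higher derivatives.
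\end{proof}

The next lemma is the familiar interpolation between decay and smoothness.

\begin{lemma}\label{Lreg}
Let $u\in\HA{\infty}$ and $\epsilon\geq0$. If $\jb{x}^pe^{2\epsilon\jb{x}}u\in L^2$ for all $p\in\N$, then $e^{\epsilon\jb{x}}u\in\Sw$.
\end{lemma}

\begin{proof}
The operator $(D-A)^\alpha-D^\alpha$ has order less than $|\alpha|$ and coefficients in $C^\infty_{\rm pol}$. By induction on $|\alpha|$, for each $\alpha$ there is an $N$ with $\jb{x}^{-N}\partial^\alpha u\in L^2$. In particular $u$ is smooth.

Fix $p$ and $\alpha$, and put $w=\jb{x}^{2p}e^{2\epsilon\jb{x}}$. Choose $0\leq\phi\in C_0^\infty$ with $\phi(0)=1$, and put $w_R(x)=\phi(x/R)w(x)$. Then $|\partial^\beta w_R|\leq C_\beta w$ uniformly in $R\geq1$. Integration by parts gives
\begin{align*}
\int w_R|\partial^\alpha u|^2dx&=(-1)^{|\alpha|}\int\overline u\,\partial^\alpha(w_R\,\partial^\alpha u)\,dx\\
&\leq C\,\|\jb{x}^Nwu\|_{L^2}\sum_{\beta\leq\alpha}\|\jb{x}^{-N}\partial^{\alpha+\beta}u\|_{L^2}.
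\end{align*}
For large $N$ the right side is finite, and it does not depend on $R$. By Fatou's lemma, $\jb{x}^pe^{\epsilon\jb{x}}\partial^\alpha u\in L^2$. As $p$ and $\alpha$ are arbitrary, the Leibniz rule and the Sobolev embedding finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Here $\Dom=\HA{\mu}$, and $e^{itx_j}$ preserves this space by (a). By \eqref{shift}, $H(t)=H+\Op(a_t-a)$. Lemma \ref{Lshift} and (a) show that Hypothesis \ref{Habs} holds. Proposition \ref{Pabs} then gives $\jb{x}^pu\in L^2$ for all $p$.

\textsf{Point 2.} In both cases $a-\lambda$ is an elliptic element of $S^\mu$. (For $m<0$, note that $a\to0$ as $|\xi|\to\infty$, uniformly in $x$.) Hence $u\in\HA{\infty}$ by (b), and $u\in\Sw$ by Lemma \ref{Lreg} with $\epsilon=0$.

\textsf{Point 1.} If $m\leq0$, then $D(H^n)=L^2$ and we are done. If $m>0$, then $\jb{x}^pu\in\Sw$ by point 2, and $\Sw\subset D(H^n)$ because $H\Sw\subset\Sw\subset D(H)$.
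\end{proof}

\section{Proof of Theorem \ref{T2}}

By Lemma \ref{Lshift} and (a), the family $H(t)=H+\Op(a_t-a)$ is now holomorphic for $|t|<\delta$. Proposition \ref{Pabs} provides $r>0$ with $G_ru\in L^2$. Put $\epsilon_0=r/(3\sqrt d)$. By \eqref{G},
$$
\jb{x}^pe^{2\epsilon\jb{x}}u\in L^2\qquad\text{for all }p\in\N\text{ and }0<\epsilon\leq\epsilon_0 .
$$
For $m\leq0$ this contains point 1. In the cases of point 2 we have seen that $u\in\HA{\infty}$, so Lemma \ref{Lreg} gives $e^{\epsilon\jb{x}}u\in\Sw$. This proves point 2, and with it point 1 for $m>0$. \qed

\section{Proof of Theorem \ref{T3}}

Write $f=e^{\jb{\epsilon x}}$ and $q(\xi)=\jb{\xi}$.

\medskip
\textsf{Point 1.} Let $g\in BC^\infty$. By (a) and (c), multiplication by $g$ preserves $D(h)$, and $[P_1,g]$ is bounded on $L^2$. Since $g$ commutes with $V$,
$$
h(gv,w)=h(v,\overline gw)+([P_1,g]v,w),\qquad v,w\in D(h).
$$
It follows that
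\begin{equation}\label{mult}
gv\in D(H)\quad\text{and}\quad Hgv=gHv+[P_1,g]v\qquad\text{for }v\in D(H).
\end{equation}
Taking $g=e^{-itx_j}$ and using \eqref{shift}, we find $H(t)=H+\Op(q_t-q)$.

The symbol $q\in S^1$ satisfies Hypothesis \ref{Holo} with $\delta=1/(2\sqrt d)$, because $\Re(1+\zeta\cdot\zeta)\geq\frac34\jb{\Re\zeta}^2$ in that strip. By Lemma \ref{Lshift} and (a), $\Op(q_t-q)$ is a $\mathbb{B}(L^2)$-valued function that is smooth on $\R$ and holomorphic near $0$. Proposition \ref{Pabs} gives $r>0$ with $G_ru\in D(H)$.

Let $\epsilon_0=\min(1/2,\,r/\sqrt d)$. For $\epsilon\leq\epsilon_0$ the function $g=f/G_r$ is bounded by \eqref{G}, and $|\partial^\alpha g|\leq C_\alpha g$ for all $\alpha$. So $g\in BC^\infty$, and \eqref{mult} yields $fu=g\,G_ru\in D(H)$.

\medskip
\textsf{Point 2.} We follow the usual semigroup argument (compare \cite{CMS,IP}). Let $(X_s)$ be the L\'evy process with transition densities $\mathfrak p_s$, and let $\mathsf E_x$ be the expectation when $X_0=x$. Three known facts are used.
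\begin{itemize}
\item The Feynman--Kac--It\^o formula \cite[Section 4]{IMP2} implies that, for $v\in L^2$ and almost every $x$,
$$
|(e^{-(H-1)}v)(x)|\leq\mathsf E_x\Big[e^{\int_0^1V_-(X_s)ds}\,|v(X_1)|\Big].
$$
\item Khasminskii's lemma \cite{CMS,DvC} says that $\sup_x\mathsf E_x\big[e^{\int_0^1W(X_s)ds}\big]<\infty$ for $W\in\mathcal K_d$.
\item The explicit formula for $\mathfrak p_1$ gives $\mathfrak p_1(x)\leq Ce^{-|x|}$; see \cite[Section 2]{IMP2}.
\end{itemize}
Apply the first to $u=e^{\lambda-1}e^{-(H-1)}u$, and use the Cauchy--Schwarz inequality with $W=2V_-$. We obtain, almost everywhere,
$$
|u(x)|^2\leq C\,\mathsf E_x\big[|u(X_1)|^2\big]\leq C'\int e^{-|x-y|}\,|u(y)|^2dy .
$$
Since $\epsilon\leq1/2$, we have $f(x)^2\leq e^{|x-y|}f(y)^2$. Hence $\|fu\|_{L^\infty}^2\leq C'\|fu\|_{L^2}^2<\infty$. \qed

\begin{remark}\label{Rcounter}
In point 1, $D(H)$ cannot be replaced by $D(H^2)$. Take $d=1$, $A=0$ and $V(x)=e^{x^2}$. Then $D(h)$ embeds compactly in $L^2$, so the whole spectrum is discrete. We claim that $fu\notin D(H^2)$ for every eigenfunction $u\neq0$ and every $\epsilon>0$.

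Let $E_\rho$ be the space of distributions $v$ such that $e^{\tau x}v\in\Sw'$ for all $|\tau|<\rho$. Equivalently, $\widehat v$ is holomorphic in $|\Im\zeta|<\rho$ and polynomially bounded in each smaller strip \cite[Section 7.4]{Ho}. Thus $H_0E_1\subset E_1$. Also $D(h)\subset E_\rho$ for every $\rho$, since $e^{x^2/2}v\in L^2$ for $v\in D(h)$.

Suppose that $fu\in D(H^2)$. Then $fu$ and $w=(H-\lambda)(fu)$ both lie in $D(h)$. In the sense of distributions $(V-\lambda)u=-H_0u$, and so
$$
fH_0u=H_0(fu)-w\in E_1 .
$$
As $e^{\sigma x}/f\in BC^\infty$ for $|\sigma|\leq\epsilon$, it follows that $H_0u\in E_{1+\epsilon}$. Therefore $\Phi=\widehat{H_0u}$ is holomorphic in $|\Im\zeta|<1+\epsilon$, where it satisfies $\Phi(\zeta)^2=(1+\zeta^2)\,\widehat u(\zeta)^2$. Here $\widehat u$ is entire and not identically zero. At $\zeta=i$ the left side vanishes to even order and the right side to odd order, a contradiction.

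The discrepancy with \cite{IP} arises in Section 2 of that paper, where generalized eigenvectors of $fHf^{-1}$ are taken to lie in $D(H^n)$, although they are only known to lie in $D((fHf^{-1})^n)$. The statements of Theorems \ref{T1} and \ref{T2} are unaffected, as Sections 3 and 4 show.
\end{remark}

\end{document}
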